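\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title{The Maximal Entropy Random Walk on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local limit of the Maximal Entropy Random Walk (MERW) on sparse random graphs, including the phase where the Perron vector is localized.

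For random graphs with bounded degrees, at least $3$, and random loops, the top eigenvalue converges to the norm of the limiting graphing. The MERW converges on both sides of a sharp phase transition and at the critical point. In the delocalized phase the limit is a function of the limiting tree. In the localized phase it carries additional randomness: the Perron vector, at its typical scale, is a stable field, and the hitting measure of the walk is Poisson--Dirichlet.

For a random regular graph with one heavy loop, and for the Erd\H{o}s--R\'enyi giant component, the MERW does not converge. We construct all subsequential limits, which form a circle. This answers two questions of Ab\'ert, Arras and Kim.
\end{abstract}

\section{Introduction}

Let $G$ be a finite connected graph with a loop of weight $V(x)\ge0$ at each vertex $x$. Let $H=A+V$ be its adjacency operator, $\rho$ the top eigenvalue and $F>0$ the Perron vector. The \emph{Maximal Entropy Random Walk} \cite{Parry,BDLW} is the Markov chain
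\begin{equation}\label{eq:doob}
p_{xy}=\frac{H_{xy}F(y)}{\rho F(x)} .
\end{equation}
These probabilities depend on the whole graph, and one defect can change all of them. Our aim is to describe the MERW near a typical vertex of a large random graph.

Ab\'ert, Arras and Kim \cite{AAK} began this study. They proved that on regular expanders with loops weaker than the spectral gap, the MERW converges in the Benjamini--Schramm sense to the Uniform Random Walk of the limit. They also showed that a defect which raises the top eigenvalue keeps the MERW away from simple random walk. They left open what the limit is when $F$ is localized. In that case the typical entries of $F$ form a negligible part of its norm, so $\ell^2$ approximations of $F$ say nothing about the ratios in \eqref{eq:doob}.

We first name the possible limits.

\begin{definition}
Let $F$ be a positive solution of $HF=\rho F$ on an infinite rooted tree. The chain \eqref{eq:doob} is a \emph{Doob walk of energy $\rho$}. Its \emph{hitting measure} is the law of the end to which it converges when started at the root.
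\end{definition}

On our trees the energy and the hitting measure determine the walk (Lemma \ref{lem:fields}). We say that a sequence of random walks on random graphs \emph{converges locally} if its law seen from a uniform vertex, given the graph, converges in probability.

\begin{definition}\label{def:model}
The \emph{type} of a vertex is the pair $(\deg x,V(x))$. Let $\bp$ be a law on a finite subset of $\{3,\dots,D\}\times[0,\sigma]$ that charges $(D,\sigma)$ and is not a point mass. A \emph{random graph of type law $\bp$} is a uniform simple graph $G_n$ on $n$ vertices with prescribed types in the support of $\bp$, whose empirical law tends to $\bp$.
\end{definition}

This covers random regular graphs with i.i.d.\ loops and, for $\sigma=0$, random graphs with given irregular degrees. The local limit is the unimodular Galton--Watson tree $(\bT,o)$ of $\bp$. Its $\ell^2$ spectral radius is
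\[
r=2\sqrt{D-1}+\sigma .
\]
For $\lambda\ge r$ the Green function $\Gr_\lambda=\sum_k\lambda^{-k-1}H^k$ of $\bT$ is finite. Put
\[
m_\lambda(\alpha)=\lim_{k\to\infty}\Big(\E\sum_{|x|=k}\Gr_\lambda(o,x)^\alpha\Big)^{1/k}.
\]
There is a unique $\theta(\lambda)>0$ with $m_\lambda(\theta(\lambda))=1$. Define
\[
\rho_*=\inf\{\lambda\ge r:\theta(\lambda)\le1\},\qquad \theta=\theta(\rho_*).
\]
The tree carries a natural finite measure $\nu$ on its boundary, which is conformal of exponent $\theta$ for $\Gr_{\rho_*}$. It is a function of $\bT$, and is defined in \eqref{eq:nu}. Let $\bar\nu$ be its normalization.

\begin{mtheorem}\label{thm:main}
Let $G_n$ be a random graph of type law $\bp$. Its top eigenvalue converges in probability to $\rho_*$, which is the adjacency norm of the graphing of $\bT$. The MERW converges locally to a Doob walk of energy $\rho_*$ on $\bT$.
\begin{itemize}
\item If $m_r(1)\ge1$, then $\theta=1$ and the hitting measure is $\bar\nu$. The walk is the Doob transform of an $L^2$ principal eigenfunction of the graphing.
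\item If $m_r(1)<1$, then $\rho_*=r$, $\theta<1$, and the hitting measure is
\[
\sum_{i\ge1}P_i\,\delta_{\xi_i}.
\]
Here, given $\bT$, the sequence $(P_i)$ is Poisson--Dirichlet $\mathrm{PD}(\theta,0)$ and the $\xi_i$ are independent of it and i.i.d.\ with law $\bar\nu$. The stationary measure of the MERW concentrates on $o(n)$ vertices.
\end{itemize}
In both cases the Perron vector, divided by its geometric mean, converges locally too. The limit satisfies $\E[e^{-tF(o)}\mid\bT]=\exp(-\kappa\,\nu(\partial\bT)\,t^\theta)$ for a constant $\kappa>0$.
\end{mtheorem}

In the second case the limit is not a function of the tree. Both cases occur in the loop model of \cite{AAK}, and the bound on the loop weight in their convergence theorem marks the point where the second becomes possible.

\begin{proposition}\label{prop:examples}
Put loops of weight $\sigma>0$ on a random $d$-regular graph, $d\ge3$, independently with probability $p\in(0,1)$. If $\sigma\le d-2\sqrt{d-1}$, then $\theta=1$ for all $p$. If $\sigma>d-2\sqrt{d-1}$, then $\theta<1$ for small $p$, and $\theta=1$ for $p$ close to $1$. Without loops, $\theta<1$ when the degrees are $3$ and $4$ and the proportion of degree $4$ is small.
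\end{proposition}

The top eigenpair of these graphs has been studied in physics with the non-rigorous cavity method \cite{KTW,KT,SVK,Loc}, and stable tails were predicted by Takahashi \cite{Tak}. Theorem \ref{thm:main} proves that the cavity equation holds and finds its solution. We do not know of an earlier proof, even of the convergence of the eigenvalue. Poisson--Dirichlet weights are familiar from the low temperature phase of polymers on trees \cite{DS}.

\medskip

We turn to the two models in \cite[Questions 3 and 4]{AAK}, where localization comes from a single vertex. Let $\bT$ be the $d$-regular tree and $b=d-1$, or the Poisson$(c)$ Galton--Watson tree and $b=c>1$. Write $T_x$ for the subtree of descendants of $x$. Let $\nu_0$ be the branching measure
\[
\nu_0(\partial T_x)=\lim_{k\to\infty}\frac{\#\{y\in T_x:|y|=k\}}{\E\,\#\{y\in\bT:|y|=k\}} .
\]
For $\tau\in\mathbb R$, let $\Pi_\tau$ be the Poisson process on $\partial\bT\times\mathbb Z$ with intensity $b^{k+\tau}\nu_0$ on level $k$. Let $\beta_\xi$ be the Busemann function of $\xi$ with $\beta_\xi(o)=0$. The two walks below depend only on $\tau$ modulo $1$.

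\begin{mtheorem}\label{thm:loop}
Add one loop of weight $\sigma>d-1-\frac1{d-1}$ to a random $d$-regular graph, $d\ge3$. Let $g\in(0,1)$ solve $1/g-g=\sigma$. Along any sequence with $\log_{d-1}(d/n)\to\tau$ in $\mathbb R/\mathbb Z$, the MERW converges locally to the Doob walk of energy $1/g+(d-1)g$ whose hitting measure is proportional to
\[
\sum_{(\xi,k)\in\Pi_\tau}g^k\delta_\xi .
\]
The limits for different $\tau\in\mathbb R/\mathbb Z$ are mutually singular.
\end{mtheorem}

\begin{mtheorem}\label{thm:ER}
Let $c>1$. Along any sequence with $\log_c\frac{\log n}{n\log\log n}\to\tau$ in $\mathbb R/\mathbb Z$, the MERW on the giant component of $G(n,c/n)$ converges locally to the following walk on $\bT$, conditioned to be infinite. At $x$, choose uniformly a point $(\xi,k)\in\Pi_\tau$ that minimizes $k+\beta_\xi(x)$, and step towards $\xi$. The limits for different $\tau\in\mathbb R/\mathbb Z$ are different.
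\end{mtheorem}

Every $\tau$ arises from some sequence. So in both models, under any coupling of the graphs, the MERW almost surely fails to converge. This answers both questions in the negative. Theorem \ref{thm:loop} also gives the direct construction of the limit asked for in \cite{AAK}.

On the regular tree, $\Pi_\tau$ is the point process behind the ideal Poisson--Voronoi tessellation \cite{Bhu,DCELU}, where a similar phase appears. Oscillations of this kind are also known for typical distances \cite{HHV}. For $G(n,c/n)$, the top eigenvalue was found in \cite{KS}, and Hiesmayr and McKenzie \cite{HM}, following \cite{ADK}, described the Perron vector near its centre. Theorem \ref{thm:ER} concerns entries that are smaller than any power of $n$ relative to the largest one.

\medskip
\noindent\textbf{Remark.} The proof of Theorem \ref{thm:main} uses no spectral gap of $H$, and never locates the region where $F$ is concentrated. We switch two random edges and regard the Wronskian of the old and new Perron vectors as a flow. This shows that their ratio has bounded energy, which forces the cavity equation. Switchings are a standard tool for random regular graphs, see \cite{BHY}. The cavity equation is a smoothing transform, and our treatment follows the outline of Durrett and Liggett \cite{DL}; see also \cite{ABM}. Their results do not apply directly, since our weights depend on the variables they multiply.

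\medskip
Theorem \ref{thm:main} relies on expansion, and we leave the following open.

\begin{question}
Does Theorem \ref{thm:main} extend to the giant component when degrees $1$ and $2$ are allowed?
\end{question}

Section \ref{sec:prelim} collects facts on random graphs and Green functions. Section \ref{sec:switch} derives the cavity equation, Section \ref{sec:cavity} solves it, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Sections \ref{sec:loop} and \ref{sec:ER} prove Theorems \ref{thm:loop} and \ref{thm:ER}.

\section{Preliminaries}\label{sec:prelim}

Constants $C$ may change from line to line, and w.h.p.\ means with probability tending to $1$. We use the configuration model, in which half-edges are paired uniformly. For our degree sequences it is simple with probability bounded away from $0$, so statements that hold w.h.p.\ pass to uniform simple graphs. It converges locally in probability to $\bT$. See \cite{vdH} for both facts.

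Through Section \ref{sec:main} we are in the setting of Definition \ref{def:model}, and
\[
\gamma=(D-1)^{-1/2}\le2^{-1/2}.
\]
W.h.p.\ $G_n$ contains arbitrarily large tree-like balls of type $(D,\sigma)$, so its top eigenvalue is at least $r-o(1)$. By \cite[Lemma 5.3]{BKW} there is $\eta>0$ such that w.h.p.\ $G_n$ is an $\eta$-expander: $e(S,S^c)\ge\eta|S|$ whenever $|S|\le n/2$. By Cheeger's inequality, every $\eta/2$-expander of degree at most $D$ satisfies
\begin{equation}\label{eq:poincare}
\sum_x(f(x)-\bar f)^2\le C\sum_{x\sim y}(f(x)-f(y))^2,
\end{equation}
where $\bar f$ is the mean of $f$. We normalize the Perron vector by $\sum_x\log F(x)=0$. Since $F(y)\le(D+\sigma)F(x)$ for $x\sim y$, we get w.h.p.
\begin{equation}\label{eq:logF}
\frac1n\sum_x\log^2F(x)\le C .
\end{equation}

The next lemma uses the orientation argument of \cite{Hayes}.

\begin{lemma}\label{lem:small}
For every $\delta>0$ there is $\varepsilon>0$ such that w.h.p.\ $\langle f,Hf\rangle\le(r+\delta)\|f\|^2$ for all $f$ supported on at most $\varepsilon n$ vertices.
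\end{lemma}

\begin{proof}
Fix $\delta'>0$. The expected number of $k$-sets spanning more than $(1+\delta')k$ edges is at most $(C(k/n)^{\delta'})^k$. So for small $\varepsilon$, w.h.p.\ there is no such set with $k\le\varepsilon n$. By max-flow min-cut, each edge $xy$ in the support of $f$ can then be split into shares $\alpha_{xy}+\alpha_{yx}=1$ with $\sum_y\alpha_{xy}\le1+\delta'$. Sum the inequalities
\[
2f(x)f(y)\le\alpha_{xy}\big(\gamma^{-1}f(x)^2+\gamma f(y)^2\big)+\alpha_{yx}\big(\gamma f(x)^2+\gamma^{-1}f(y)^2\big).
\]
The coefficient of $f(x)^2$ is at most $D\gamma+(1+\delta')(\gamma^{-1}-\gamma)\le2\sqrt{D-1}+\delta'/\gamma$.
\end{proof}

A \emph{branch} is a rooted tree $T$ in which a vertex of type $(k,s)$ has $k-1$ children and a loop of weight $s$. The subtrees $T_x$ of $\bT$, $x\ne o$, are Galton--Watson branches with size-biased types. We write $x^-$ for the parent of $x$, $\varnothing$ for the root of a branch, and $T_i$ for the subtrees of the children of $\varnothing$. Fix $\lambda\ge r$, and let $g(T)=\sum_k\lambda^{-k-1}H_T^k(\varnothing,\varnothing)$.

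\begin{lemma}\label{lem:g}
We have $1/\lambda\le g\le\gamma$ and
\begin{equation}\label{eq:g}
g(T)=\Big(\lambda-V(\varnothing)-\sum_ig(T_i)\Big)^{-1}.
\end{equation}
If two branches have the same types in their first $j$ generations, their values of $g$ differ by at most $\gamma/(j+1)$.
\end{lemma}

\begin{proof}
If all $g(T_i)\le\gamma$, the bracket in \eqref{eq:g} is at least $1/\gamma$. The first claims follow by truncation and monotone convergence. If $\delta_j$ is the largest possible difference, then \eqref{eq:g} gives $\delta_{j+1}\le\gamma-(\gamma^{-1}+\gamma^{-2}\delta_j)^{-1}=\delta_j/(1+\delta_j/\gamma)$.
\end{proof}

On $\bT$ it follows that $1/\lambda\le\Gr(o,o)\le(\gamma^{-1}-\gamma)^{-1}$ and $\Gr(o,x)=\Gr(o,x^-)g(T_x)$.

Let $F>0$ solve $HF=\lambda F$ on a graph. For an edge $xy$, let
\[
z^R(x\to y)=F(x)\,\Prob_x(\text{the Doob walk does not use $xy$ in its first $R$ steps}).
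\]
This is $\lambda^{-R}$ times the sum, over walks of length $R$ from $x$ avoiding $xy$, of the weight of the walk times $F$ at its endpoint. On $\bT$ we define the \emph{cavity field} $Z_x=\lim_Rz^R(x\to x^-)\ge0$.

\begin{lemma}\label{lem:fields}
On $\bT$ we have
\begin{equation}\label{eq:fields}
F(x)=Z_x+g(T_x)F(x^-),\qquad Z_x=g(T_x)\sum_{y^-=x}Z_y,\qquad F(o)=\Gr(o,o)\sum_{x\sim o}Z_x .
\end{equation}
The formula $M(\partial T_x)=\Gr(o,x^-)Z_x$ defines a measure $M$ on $\partial\bT$ of mass $F(o)$. It determines $F$, and $M/F(o)$ is the hitting measure.
\end{lemma}

\begin{proof}
The Doob walk from $x$ ever steps to $x^-$ with probability $g(T_x)F(x^-)/F(x)$. This is the first identity. Substituting it into $HF=\lambda F$ gives the other two. These show that $M$ is additive and determines $F$. Summing over the time of the last step from $x^-$ to $x$, the probability that the walk from $o$ eventually stays in $T_x$ is
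\[
\frac{\lambda\Gr(o,x^-)F(x^-)}{F(o)}\cdot\frac{F(x)}{\lambda F(x^-)}\cdot\frac{Z_x}{F(x)}=\frac{M(\partial T_x)}{F(o)}.\qedhere
\]
\end{proof}

\section{Stability of the Perron vector under a switching}\label{sec:switch}

In this section we show that the cavity fields of disjoint branches are asymptotically independent.

Let $G$ be the configuration model, and let $e_1,e_2$ be independent uniform half-edges, with partners $e_1^*,e_2^*$. Form $G'$ by pairing $e_1$ with $e_2^*$ and $e_2$ with $e_1^*$. If the two edges coincide, put $G'=G$. This operation is an involution, so $(G,G',e_1,e_2)$ and $(G',G,e_1,e_2)$ have the same law. Let $K$ be the set of endpoints of the two edges. Let $P$ be the MERW of $G$, and use primes for objects belonging to $G'$.

\begin{proposition}\label{prop:stab}
In probability, $\rho'-\rho\to0$ and $\frac1n\sum_x|\log(F'(x)/F(x))|\to0$. Moreover, for all $j$ and $\delta>0$,
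\begin{equation}\label{eq:stab}
\lim_{R\to\infty}\limsup_{n\to\infty}\Prob\Big(\max_{d(x,K)\le j}P^R\big(x,\{F'<(1-\delta)F\}\big)>\delta\Big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that both graphs are $\eta$-expanders. Put $h=F'/F$ and
\[
\cE(f)=\frac12\sum_{x,y}H_{xy}F(x)F(y)(f(x)-f(y))^2=\rho\,\langle f,(I-P)f\rangle_{\ell^2(F^2)} .
\]

\emph{Step 1: bounded energy.} Consider the flow
\[
J(x,y)=H_{xy}\big(F(x)F'(y)-F(y)F'(x)\big)=H_{xy}F(x)F(y)(h(y)-h(x)).
\]
Its divergence is
\[
\sum_yJ(x,y)=(\rho'-\rho)F(x)F'(x)+F(x)\,((H-H')F')(x).
\]
The last term is supported on $K$. Its $\ell^1$ norm $\beta$ is tight by \eqref{eq:logF}, since the switched edges are uniform in both graphs. The total divergence is $0$, so $|\rho'-\rho|\sum_x F(x)F'(x)\le\beta$. The AM--GM inequality gives $\sum_x F(x)F'(x)\ge n$, hence $\rho'-\rho\to0$. We also see that the divergence has $\ell^1$ norm at most $2\beta$.

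Let $a$ be a median of $\log h$. It is bounded by \eqref{eq:logF}. Let $\varphi$ be $\log h-a$ truncated to $[-1,1]$. As a function of $h$, it is nondecreasing and $e^{1-a}$-Lipschitz. Therefore
\[
\cE(|\varphi|)\le\cE(\varphi)\le\frac{e^{1-a}}2\sum_{x,y}J(x,y)(\varphi(y)-\varphi(x))\le2\beta e^{1-a},
\]
and $\cE(\varphi)$ is tight.

\emph{Step 2: an expanding core.} Fix a small $\varepsilon>0$. By \eqref{eq:logF} there is $\zeta>0$ such that $B_0=\{F<\zeta\}$ has at most $\varepsilon n$ elements. Choose a largest set $B_1$, disjoint from $B_0$, such that $|B_1|\le n/2$ and $e(B_1,(B_0\cup B_1)^c)\le\eta|B_1|/2$. Expansion gives $|B_1|\le2D|B_0|/\eta$. Let $Q=(B_0\cup B_1)^c$.

The graph induced on $Q$ is an $\eta/2$-expander. Indeed, a set $S\subset Q$ violating this has $|S|\le2D|B_0\cup B_1|/\eta$ for the same reason, and then $B_1\cup S$ contradicts maximality. So $|Q^c|\le C\varepsilon n$, and if $\av f$ denotes the mean of $f$ over $Q$, then \eqref{eq:poincare} gives
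\begin{equation}\label{eq:core}
\sum_{x\in Q}(f(x)-\av f)^2\le C\zeta^{-2}\cE(f).
\end{equation}
Each of $\{\varphi\ge0\}$ and $\{\varphi\le0\}$ contains at least $n/4$ points of $Q$. Hence $\sum_Q\varphi^2$ is tight, and $\av|\varphi|\to0$. As $\varepsilon$ is arbitrary, $\log h-a$ tends to $0$ on all but $o(n)$ vertices. Since $\log h$ has mean $0$ and bounded mean square, we get $a\to0$ and $\frac1n\sum|\log h|\to0$.

\emph{Step 3: following the walk.} The function $\varphi$ depends on $K$, so we need an estimate for all functions of bounded energy at once. For $x\in Q$ put
\[
N_R(x)=\sup\big\{(P^Rf(x)-\av P^Rf)^2:\cE(f)\le1\big\}.
\]
Give the space of functions modulo constants the inner product $\cE$. The operator $P$ is self-adjoint there. By \eqref{eq:core}, the map $\Phi f=f-\av f$ into $\ell^2(Q)$ has $\|\Phi\|^2\le C\zeta^{-2}$. Thus
\[
\sum_{x\in Q}N_R(x)=\|\Phi P^R\|_{\mathrm{HS}}^2\le C\zeta^{-2}\operatorname{tr}P^{2R}=C\zeta^{-2}\rho^{-2R}\operatorname{tr}H^{2R}.
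\]
By local convergence, $n^{-1}\rho^{-2R}\operatorname{tr}H^{2R}\le r^{-2R}\,\E H^{2R}(o,o)+o(1)$, where the expectation is on $\bT$. This tends to $0$ with $R$, because $\Gr_r(o,o)$ is bounded.

Now $Q$ and $N_R$ depend only on $G$. Given $G$, each vertex is within distance $j$ of $K$ with probability at most $C_j/n$. So, letting $n\to\infty$ and then $R\to\infty$, all these vertices lie in $Q$ and have $N_R(x)\to0$, outside an event of probability $O_j(\varepsilon)$. For fixed $R$ we also have
\[
|\av P^Rf-\av f|\le\frac{\|P^Rf-f\|_{\ell^2(F^2)}}{\zeta\sqrt{|Q|}}\le\frac{CR\sqrt{\cE(f)}}{\zeta\sqrt n}.
\]
Taking $f=|\varphi|$ gives $P^R|\varphi|(x)\le\sqrt{N_R(x)\cE(\varphi)}+o(1)$. As $a\to0$, we have $|\varphi|\ge\delta/2$ on $\{F'<(1-\delta)F\}$ w.h.p. Markov's inequality proves \eqref{eq:stab}.
\end{proof}

\begin{definition}
A pair $(T,Z)$, with $T$ a Galton--Watson branch and $Z\ge0$, solves the \emph{cavity equation} at energy $\lambda$ if it has the same law as
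\[
\Big(T,\ g(T)\sum_iZ_i\Big),
\]
where $T$ is built from a root of size-biased type and independent copies $(T_i,Z_i)$ of the pair.
\end{definition}

Let $\Lambda_n$ be the law of $(G,V,F)$ seen from a uniform vertex, given $G$. By \eqref{eq:logF} the pairs $(\rho_n,\Lambda_n)$ are tight. Let $(\rho_\infty,\Lambda)$ be a subsequential limit in law. Almost surely $\rho_\infty\ge r$, and $\Lambda$ is a unimodular law of $\bT$ together with a positive $\rho_\infty$-eigenfunction $F$ satisfying $\E_\Lambda\log^2F(o)\le C$.

\begin{proposition}\label{prop:indep}
Almost surely the following holds under $\Lambda$. For every $k\ge1$, given the types in generations less than $k$, the pairs $(T_x,Z_x)$ with $|x|=k$ are i.i.d. Their law does not depend on $k$ or on these types, and it solves the cavity equation at energy $\rho_\infty$.
\end{proposition}

\begin{proof}
Order the half-edges at each vertex uniformly at random, and root at a uniform directed edge. Decorate each side of this edge with the cavity fields directed towards the edge. We first show that the two decorated sides are independent under $\Lambda$.

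Let $x\to y$ be one of the four switched half-edges, or an edge within distance $j$ behind one of them and directed towards it. W.h.p.\ the neighbourhoods of radius $R+j+1$ of the two switched edges are disjoint trees. Then $z^R(x\to y)$ and its counterpart $z'^R$ in $G'$ are sums over the same walks. Hence
\[
z'^R\ge(\rho/\rho')^R(1-\delta)\Big(z^R-F(x)P^R\big(x,\{F'<(1-\delta)F\}\big)\Big).
\]
The same holds with $G$ and $G'$ exchanged. By Proposition \ref{prop:stab}, $z^R-z'^R\to0$ in probability as $n\to\infty$ and then $R\to\infty$. Each $z^R$ is a continuous local function, and it decreases to the cavity field. So in the limit the switching does not change the decorated branch $X_e$ behind any of the four half-edges $e$. It does not change $(\rho_\infty,\Lambda)$ either, again by Proposition \ref{prop:stab}.

Given $(\rho_\infty,\Lambda)$, the pairs $(X_{e_1},X_{e_1^*})$ and $(X_{e_2},X_{e_2^*})$ are independent samples of the two sides of an edge. Since $G'$ has the law of $G$, the pair $(X_{e_1},X_{e_2^*})$ is such a sample too. This proves the independence.

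Now consider the decorated branches attached to a vertex. By unimodularity, each is one side of a uniform edge. By \eqref{eq:fields}, the other side determines the type of the vertex and all the other branches. So, given the type, the branches are i.i.d., with a law that does not depend on the type. The recursion in \eqref{eq:fields} and induction on $k$ finish the proof.
\end{proof}

\section{The cavity equation}\label{sec:cavity}

In this section we solve the cavity equation at a fixed energy $\lambda\ge r$. We write $\theta=\theta(\lambda)$.

For a vertex $x$ of a branch, let $w_x\le\gamma^{|x|}$ be the product of $g(T_y)$ over the strict ancestors $y$ of $x$. Iterating the equation gives $Z=\sum_{|x|=k}w_xZ_x$. The weight $w_x$ depends on $T_x$, and we first isolate this dependence. For $s\in[0,\gamma]$ define
\[
s_\varnothing=s,\qquad s_y=\Big(\lambda-V(y^-)-s_{y^-}-\sum_{z\text{ sibling of }y}g(T_z)\Big)^{-1},\qquad w'_x=\prod_{y\in(\varnothing,x]}s_y .
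\]
Then $s_y\in[1/\lambda,\gamma]$ for $y\ne\varnothing$, and $(s_x,w'_x)$ is independent of $T_x$. Moreover
\begin{equation}\label{eq:ww}
\frac{w_x}{1-sg(T)}=\frac{w'_x}{1-s_xg(T_x)} .
\end{equation}
For $|x|=1$ both sides equal $(g(T)^{-1}-s)^{-1}$, and the general case follows by induction. Both denominators lie in $[1/2,1]$.

For a function $u$ on $[0,\gamma]\times(0,\infty)$, put $\cL u(s,t)=\E\sum_{|x|=1}u(s_x,ts_x)$. In other words, $\cL$ integrates $u$ over the maps
\[
(s,t)\mapsto\Big(\frac1{a-s},\frac t{a-s}\Big),\qquad a=\lambda-V(\varnothing)-\sum_{j\ne i}g(T_j),
\]
against a finite measure in $a$. We call the points of its support \emph{letters}. Each letter contracts $s$ by a factor $\gamma^2$ and multiplies $t$ by a number in $[1/\lambda,\gamma]$. By independence,
\begin{equation}\label{eq:many}
\cL^ku(s,t)=\E\sum_{|x|=k}u(s_x,tw'_x).
\end{equation}

\begin{lemma}\label{lem:W}
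The limit $m_\lambda(\alpha)$ exists, and $\theta(\lambda)$ is well defined and strictly decreasing in $\lambda$. There is a function $W(T)>0$ in $L^2$ with $\E W=1$ and
\begin{equation}\label{eq:W}
W(T)=g(T)^\theta\sum_iW(T_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM f(T)=g(T)^\alpha\sum_if(T_i)$ and $m_k=\E\cM^k1=\E\sum_{|x|=k}w_x^\alpha$. By \eqref{eq:ww} with $s=0$,
\begin{equation}\label{eq:quasi}
2^{-\alpha}m_k\,\E f\le\E\cM^kf\le2^\alpha m_k\,\E f\qquad(f\ge0).
\end{equation}
Hence $m=\lim m_k^{1/k}$ exists, and $2^{-\alpha}\le m_k/m^k\le2^\alpha$. It equals $m_\lambda(\alpha)$, as $\Gr(o,x)$ is comparable to a product of the same factors $g$. We have $m_\lambda(0)\ge2$ and $\lambda^{-\delta}\le m_\lambda(\alpha+\delta)/m_\lambda(\alpha)\le\gamma^\delta$, so $\theta$ is well defined. Raising $\lambda$ to $\lambda'$ multiplies $g$ by at most $\lambda/\lambda'$, so $\theta$ strictly decreases.

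Take $\alpha=\theta$ and $f_k=\cM^k1$. Then $f_k^2\le\gamma^\theta\cM(f_{k-1}^2)+\sum_{i\ne j}f_{k-1}(T_i)f_{k-1}(T_j)$, and the last sum has bounded mean. Iterating and using \eqref{eq:quasi} gives $\E f_k^2\le C\sum_j\gamma^{\theta j}$. The operator $\cM$ is bounded on $L^2$, so a weak limit point of the Ces\`aro means of $(f_k)$ is fixed by $\cM$. It is nonnegative with positive mean, and we normalize it. Finally $\Prob(W=0)<1$ is a fixed point of the offspring generating function, so it is $0$.
\end{proof}

Put $h(s)=\E[W(1-sg)^{-\theta}]$. This is a positive Lipschitz function with $h(0)=1$. By \eqref{eq:ww} and \eqref{eq:W}, the function $h(s)t^\theta$ is fixed by $\cL$. The next lemma is of Choquet--Deny type. It is here that we need $\bp$ not to be a point mass.

\begin{lemma}\label{lem:CD}
If $u>0$, $\cL u=u$, and $\log u$ is Lipschitz in $(s,\log t)$, then $u=\kappa h(s)t^\theta$ for a constant $\kappa$.
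\end{lemma}

\begin{proof}
The ratio $q=u/(ht^\theta)$ is harmonic for the Markov chain $(s_k,t_k)$ obtained by conjugating $\cL$ with $ht^\theta$. The chain applies a random letter at each step, and it commutes with scaling of $t$. Stopping it when $t_k$ first drops below $t'\le t$ shows that $q(s,t)/q(0,t')\in[1/C,C]$. So $q$ is bounded, and hence Lipschitz in $(s,\log t)$. We measure distances in these coordinates.

Let $q_{\max}=\sup q$. By harmonicity we can choose points $(\sigma_n,\tau_n)$ with $\tau_n\to0$ and $q(\sigma_n,\tau_n)\to q_{\max}$. Along a subsequence, $\sigma_n\to s_*$ and $q(s,\tau_nt)\to q_*(s,t)$ locally uniformly. The function $q_*$ is harmonic and attains its maximum $q_{\max}$ at $(s_*,1)$. So $q_*=q_{\max}$ on the set $\mathcal O$ of images of $(s_*,1)$ under finite words of letters.

There are infinitely many letters. Indeed, take the branch of constant type $(D,\sigma)$ and change one type at depth $j$. This lowers $g$ strictly, by an amount that tends to $0$ with $j$. So the letters have an accumulation point $a$. Given $\varepsilon>0$, pick a letter $a'$ with $0<|a-a'|<\varepsilon$. Let $s^a\ne s^{a'}$ be the fixed points of the two maps on $[0,\gamma]$.

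Apply to $(s_*,1)$ first $i$ copies of $a'$ and then $N-i$ copies of $a$, where $0\le i\le N/2$. For large $N$ the final $s$ is within $\varepsilon$ of $s^a$. The final $\log t$ equals $i\log s^{a'}+(N-i)\log s^a+O(1)$, and it changes by $O(\varepsilon)$ when $i$ changes by $1$. So every point of $\{s^a\}\times I$ is within $O(\varepsilon)$ of $\mathcal O$, where $I\subset(0,1)$ is a compact interval of arbitrarily large logarithmic length.

Start the chain at any point with $t\ge1$. Run it until $t_k$ drops below the logarithmic midpoint of $I$, and then for $j$ more steps, where $\gamma^{2j}<\varepsilon$. By contraction, the word of these last $j$ steps maps some point of $\{s^a\}\times I$ to within $\varepsilon$ of the final state. Words are uniformly Lipschitz and preserve $\mathcal O$. So the final state is within $O(\varepsilon)$ of $\mathcal O$, and it lies in a compact set independent of the start.

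Fix $(s,t)$, and apply this to the harmonic function $q(\cdot,\tau_n\,\cdot)$ started at $(s,t/\tau_n)$. Letting $n\to\infty$ gives $q(s,t)\ge q_{\max}-O(\varepsilon)$. Thus $q$ is constant.
\end{proof}

\begin{proposition}\label{prop:cavity}
Let $(T,Z)$ solve the cavity equation, with $\Prob(Z>0)>0$ and $\E\log^+Z<\infty$. Then $\theta\le1$, and for some $\kappa>0$,
\[
\E[e^{-tZ}\mid T]=\exp(-\kappa W(T)t^\theta)\qquad(t\ge0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the tail.} Let
\[
\psi(s,t)=\E\Big[1-\exp\Big(-\frac{tZ}{1-sg(T)}\Big)\Big],\qquad\psi_0(t)=\psi(0,t).
\]
By concavity, $\psi_0(t)\le\psi(s,t)\le\psi_0(2t)\le2\psi_0(t)$. By \eqref{eq:ww},
\[
\frac{tZ}{1-sg(T)}=\sum_i\frac{ts_iZ_i}{1-s_ig(T_i)},
\]
and the $i$-th term is at most $2tZ_i$. The Bonferroni inequalities give
\[
\psi\le\cL\psi\le\psi+D^2\psi_0(2t)^2\le(1+C\psi_0(t))\,\psi .
\]
Each step multiplies $t$ by at most $\gamma$. So $\cL^k\psi$ increases to a function $u$ with $\cL u=u$ and
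\[
\psi\le u\le\psi\prod_{j\ge0}\big(1+C\psi_0(\gamma^jt)\big).
\]
Since $\E\log^+Z<\infty$, the product is finite and tends to $1$ as $t\to0$. By \eqref{eq:ww} and \eqref{eq:many},
\[
\cL^k\psi(s,t)=\E\sum_{|x|=k}\Big[1-\exp\Big(-\frac{tw_xZ_x}{1-sg(T)}\Big)\Big].
\]
Hence $u$ is increasing and concave in $t$, and $\log u$ is Lipschitz in $(s,\log t)$. Lemma \ref{lem:CD} gives $u=\kappa h(s)t^\theta$. Concavity forces $\theta\le1$. Moreover $\psi(s,t)\sim\kappa h(s)t^\theta$ as $t\to0$, uniformly in $s$.

\emph{Step 2: the tail determines the law.} As $\theta\le1$, there is a variable $\tilde Z$ with $\E[e^{-t\tilde Z}\mid T]=\exp(-\kappa Wt^\theta)$. It solves the cavity equation by \eqref{eq:W}. Step 1 applies to it, with the same constant $\kappa$ because $\E W=h(0)=1$. So $\psi-\tilde\psi=o(t^\theta)$ uniformly in $s$.

Let $f$ be a function of finitely many generations of $T$ with $|f|\le1$. It suffices to prove that $\E f\,(e^{-tZ}-e^{-t\tilde Z})=0$. For large $k$, attach i.i.d.\ triples $(T_x,Z_x,\tilde Z_x)$ to generation $k$, and replace the $Z_x$ by the $\tilde Z_x$ one at a time. This gives
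\begin{equation}\label{eq:swap}
\E f\,(e^{-tZ}-e^{-t\tilde Z})=\E\sum_{|x|=k}f\,e^{-tY_x}\big(e^{-tw_xZ_x}-e^{-tw_x\tilde Z_x}\big),
\end{equation}
where $Y_x=\sum_{y<x}w_y\tilde Z_y+\sum_{y>x}w_yZ_y$. Let $Y^0_x\le Y_x$ be the same sum with the weights computed after deleting $T_x$. It is independent of the triple at $x$. So with $Y_x^0$ in place of $Y_x$, the right side of \eqref{eq:swap} has modulus at most $\cL^k|\psi-\tilde\psi|(0,t)$. This tends to $0$ as $k\to\infty$, because $\cL$ fixes $ht^\theta$ and $tw'_x\le t\gamma^k$.

It remains to bound the error of this replacement. Fix $j$, and call $y\ne x$ \emph{close} to $x$ if they have the same ancestor $z$ in generation $k-j$. Deleting $T_x$ changes $g$ at the $i$-th ancestor of $x$ by at most $\gamma^{2i}$. So if $y$ is not close to $x$, then $w_y$ changes by a factor $1+O(\gamma^{2j})$. Therefore
\[
0\le e^{-tY^0_x}-e^{-tY_x}\le C\gamma^{2j}+\sum_{y\text{ close to }x}\big(1-e^{-t\gamma^k(Z_y+\tilde Z_y)}\big).
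\]
Multiply this by $(1-e^{-tw_xZ_x})+(1-e^{-tw_x\tilde Z_x})$, sum over $x$ and take expectations. The first term contributes at most $C\gamma^{2j}u(0,t)$. In the second, use $w_x\le w_z\le2w'_z$, and note that $w'_z$ and the triples at $x$ and $y$ are independent. By \eqref{eq:many} the contribution is at most
\[
CD^{2j}\,u(0,t)\,(\psi_0+\tilde\psi_0)(\gamma^kt).
\]
Let $k\to\infty$ and then $j\to\infty$.
\end{proof}

When $\theta\le1$, the proposition also shows that $W$ is the only nonnegative solution of \eqref{eq:W} with mean $1$.

\section{MERW on random graphs of bounded degree}\label{sec:main}

In this section we prove Theorem \ref{thm:main} and Proposition \ref{prop:examples}. At energy $\rho_*$, define
\begin{equation}\label{eq:nu}
\nu(\partial T_x)=\Gr(o,x^-)^\theta\,W(T_x).
\end{equation}
This is additive by \eqref{eq:W}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\rho_\infty,\Lambda)$ be a subsequential limit, as in Section \ref{sec:switch}. By \eqref{eq:fields}, the cavity fields are not all zero and satisfy $Z_x\le F(x)$. So Propositions \ref{prop:indep} and \ref{prop:cavity} apply, and $\theta(\rho_\infty)\le1$.

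We claim that $\theta(\rho_\infty)=1$ whenever $\rho_\infty>r$. Suppose $\rho_n\ge r+2\delta$. By \eqref{eq:logF}, for a large constant $t$ the function $f=(F-t)_+$ has support small enough for Lemma \ref{lem:small}. On this support $Hf\ge\rho_nf-t(D+\sigma)$. Hence $\delta\|f\|_2^2\le t(D+\sigma)\|f\|_1$, and Cauchy--Schwarz gives $\|f\|_2^2\le C_\delta n$. So $F(o)$ is square integrable under $\Lambda$ on the event $\rho_\infty>r$. A positive stable variable of index less than $1$ has infinite mean, and the claim follows.

Since $\theta(\cdot)$ is strictly decreasing, we conclude that $\rho_\infty=\rho_*$. If $m_r(1)\ge1$, that is $\theta(r)\ge1$, then $\theta=1$. Otherwise $\rho_*=r$ and $\theta<1$.

Let $M$ be the measure of Lemma \ref{lem:fields}. By Propositions \ref{prop:indep} and \ref{prop:cavity}, given $\bT$ the masses $M(\partial T_x)$ with $|x|=k$ are independent, and
\[
\E\big[e^{-tM(\partial T_x)}\mid\bT\big]=\exp\big(-\kappa\,\nu(\partial T_x)\,t^\theta\big).
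\]
These laws determine $\Lambda$ up to $\kappa$. The constant $\kappa$ is fixed by $\E_\Lambda\log F(o)=0$, which holds by \eqref{eq:logF}. So all subsequential limits are equal and deterministic, and $(\rho_n,\Lambda_n)$ converges in probability. The MERW is a continuous local function of $(\rho,F)$, so it converges too.

If $\theta=1$, then $M=\kappa\nu$. So $F(o)=\kappa\nu(\partial\bT)$ is a function of the tree, and it is in $L^2$ by Lemma \ref{lem:W}. If $\theta<1$, then $M$ is the $\theta$-stable random measure with control measure $\kappa\nu$. Its normalization is $\sum_iP_i\delta_{\xi_i}$, with $(P_i)$ and $(\xi_i)$ as stated \cite{PY}. In this case $F(o)$ has infinite mean, so $\frac1n\sum_xF(x)^2\to\infty$. Thus for every $t$, the set $\{F>t\}$ carries $1-o(1)$ of the stationary measure. By \eqref{eq:logF} its density tends to $0$ as $t\to\infty$.

Finally, the adjacency norm of the graphing is $\lim_k(\E\,H^k\mathbf 1(o))^{1/k}$; see the proof of \cite[Theorem 3]{AAK}. It is at most $\rho_*$, since $\frac1n\langle\mathbf 1,H^k\mathbf 1\rangle\le\rho_n^k$ on $G_n$. It is at least $r$, by counting closed walks. If $\rho_*>r$, it is at least $\rho_*$ because $F$ is an $L^2$ eigenfunction.
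\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Testing against the constant vector gives $\rho_*\ge d+p\sigma$. This exceeds $r$ if $\sigma\le d-2\sqrt{d-1}$, and also if $p$ is close to $1$. In these cases $\theta=1$.

Suppose $r>d$. At energy $r$, the $d$-regular branch without loops has $g=g_0<1/(d-1)$. Choose $k$ with $((d-1)g_0)^k<1/2$. By the continuity in Lemma \ref{lem:g}, $\E\sum_{|x|=k}w_x<1/2$ for small $p$. The proof of Lemma \ref{lem:W} then gives $m_r(1)<1$. The same argument applies to degrees $3$ and $4$, since $2\sqrt3>3$.
\end{proof}

\section{One loop on a random regular graph}\label{sec:loop}

In this section we prove Theorem \ref{thm:loop}. We start with a count of long paths, which is also used in Section \ref{sec:ER}. Paths are self-avoiding.

Consider a configuration model with degrees at most $\log n$. Assume that its empirical degree law $p_n$ satisfies $\sum_kk^3|p_n(k)-p(k)|\le n^{-0.3}$, where $p$ is $\delta_d$ or Poisson$(c)$. Let $\bar d$ be the mean of $p$. Suppose that some edges have been revealed, all inside a vertex set $B$ of total degree at most $n^{0.03}$. Let $U$ be a set of at least $n^{0.01}$ unpaired half-edges at $B$.

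A \emph{connection} is a path from a uniform vertex $o$ that meets $B$ only at its last vertex, which it enters through a half-edge of $U$. Put $\mu_k=|U|b^{k-1}/n$. Summing over sequences of half-edges gives, for $k=O(\log n)$,
\begin{equation}\label{eq:first}
\E\,\#\{\text{connections of length }k\}\le(1+o(1))\mu_k .
\end{equation}

\begin{lemma}\label{lem:poisson}
Suppose $\mu_{k_n}\to b^\tau$, and fix $j$ and $I$. For $|y|=j$ and $|i|\le I$, count the connections of length $k_n+i$ whose $j$-th vertex is $y$. Jointly with the $j$-ball of $o$, these counts converge in law to $\Pi_\tau(\partial T_y\times\{i\})$. Two independent roots give independent limits, so the convergence holds in probability for the empirical law.
\end{lemma}

\begin{proof}
We explore breadth first. When a half-edge is paired to a new vertex, the other half-edges of that vertex are its children. If it is paired to a vertex already seen, it has no children.

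As long as at most $n^{0.7}$ half-edges have been seen, the number of children has bounded conditional variance. Its conditional law and mean are within $O(n^{-0.2})$ of the offspring law and of $b$. Also, an expected proportion $O(n^{-0.3})$ of any group of half-edges is lost by being chosen as a partner. By the Chebyshev and Markov inequalities, a group of $Y\ge n^{0.005}$ half-edges in one generation has $bY(1+O(n^{-0.001}))$ children, except with probability $O(n^{-0.003})$. So w.h.p.\ such a group grows by a factor $(1+o(1))b^l$ in $l=O(\log n)$ generations, provided the total stays below $n^{0.7}$.

First explore from $U$ for $l$ generations, where $|U|b^l$ has order $n^{0.6}$. The last generation $U'$ has $(1+o(1))|U|b^l$ free half-edges.

Next explore from $o$. For $\lfloor0.01\log_bn\rfloor$ generations this can be coupled w.h.p.\ to agree with $\bT$. By the Kesten--Stigum theorem \cite{AN}, each $T_y$ either dies out or has $\nu_0(\partial T_y)>0$. Applying the growth estimate from then on, the vertices at depth $h$ below $y$ have $(\nu_0(\partial T_y)+o(1))\,\bar d\,b^h$ outgoing half-edges, where $h$ is counted from $o$. We continue until $h+1+l=k_n+I$. This takes a number of pairings of order at most $n^{0.4}$, in probability.

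Each pairing hits $U'$ with conditional probability $(1+o(1))|U|b^l/(\bar dn)=o(1)$. A hit from depth $h$ gives a connection of length $h+1+l$. Over the group below $y$ at depth $h$, these conditional probabilities add up to $(\nu_0(\partial T_y)+o(1))\mu_{h+1+l}$. So, given $\bT$, the numbers of hits converge to independent Poisson variables with the required means. The same exploration works for two roots at once.

We have so far counted only some of the connections. But the limit at level $i$ has total mean $b^{\tau+i}$, which equals the upper bound \eqref{eq:first}. By Fatou's lemma, the expected number of other connections of these lengths tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
Let $v$ carry the loop, and put $b=d-1$. For $\lambda>d$ let $g(\lambda)<1/b$ be the smaller root of $bg^2-\lambda g+1=0$. Let $N_k(x)$ be the number of non-backtracking walks of length $k$ from $x$ to $v$. Lifting to the universal cover gives
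\[
(\lambda-A)^{-1}(x,v)=\frac{g(\lambda)}{1-g(\lambda)^2}\sum_{k\ge0}g(\lambda)^kN_k(x).
\]
The top eigenvalue $\rho_n>d$ solves $\sigma(\rho_n-A)^{-1}(v,v)=1$. For fixed $\lambda>d$, the decreasing function $(\lambda-A)^{-1}(v,v)$ converges in probability to $g(\lambda)/(1-g(\lambda)^2)$. The assumption on $\sigma$ says that $g<1/b$. Hence $\rho_n\to1/g+bg$ and $g_n=g(\rho_n)\to g$.

Choose $k_n$ with $db^{k_n-1}/n\to b^\tau$. We may take the Perron vector to be
\[
F(x)=\sum_ig_n^i\,N_{k_n+i}(x).
\]
The average of $N_k(x)$ over $x$ is exactly $db^{k-1}/n$. So the terms with $i<-I$ vanish for all but a proportion $O(b^{-I})$ of the vertices. The terms with $i>I$ have average $O((bg_n)^I)$.

Reveal the ball of radius $\lfloor\frac1{50}\log_bn\rfloor$ around $v$, which is w.h.p.\ a tree, and let $U$ be its outgoing half-edges. Each connection extends to a non-backtracking walk to $v$. The Poisson limit in Lemma \ref{lem:poisson} has the same mean as $N_{k_n+i}(o)$. So w.h.p.\ there are no other such walks with $|i|\le I$.

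Let $x$ be inside the $j$-ball of $o$. Non-backtracking walks from $x$ and from $o$ that leave this ball through $y$ are in bijection, with lengths differing by $d(x,y)-d(o,y)$. Letting $I\to\infty$, we find that $F$ converges locally to
\[
x\mapsto\sum_{(\xi,k)\in\Pi_\tau}g^{k+\beta_\xi(x)} .
\]
The Doob walk of $g^{\beta_\xi}$ converges to $\xi$, so the hitting measure is as claimed.

The hitting measure determines the number of atoms of mass $g^i$ times the largest mass. By the law of large numbers, this number divided by $b^i$ tends a.s.\ to $b^{\tau+k_0}$, where $k_0$ is the lowest occupied level. So $\tau$ modulo $1$ can be read off from one sample of the walk.
\end{proof}

\section{The Erd\H{o}s--R\'enyi giant component}\label{sec:ER}

In this section we prove Theorem \ref{thm:ER}. We show that the MERW follows a uniform geodesic to a single vertex of high degree. Let $G=G(n,c/n)$, let $\rho$ be its top eigenvalue, and let $F\ge0$ be a corresponding eigenvector. Put
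\[
L=\frac{\log n}{\log\log n},\qquad\ell=\log_cn,\qquad\varepsilon=10^{-3}.
\]
Let $\Delta_0\sim L$ be the largest integer with $n\Prob(\deg o\ge\Delta_0)\ge\log n$, and let
\[
S=\{x:\deg x\ge(1-\varepsilon)L\},\qquad S'=\{x:\deg x\ge\Delta_0-\log^2L\}.
\]
Binomial tail bounds give
\begin{equation}\label{eq:hubs}
n\,\Prob(\deg o\ge\Delta_0-\log^2L-1)\le e^{O(\log^3L)} .
\end{equation}
They also show that w.h.p.\ the maximum degree lies in $[\Delta_0,(1+o(1))L]$, that $|S|\le n^{2\varepsilon}$ and $|S'|\le e^{O(\log^3L)}$, and that $\sum_{y\sim x}\deg y\le C\log n$ for all $x$. By \cite{KS}, $\rho\sim\sqrt L$ w.h.p. The next lemma is a variant of the decomposition used there.

\begin{lemma}\label{lem:norm}
W.h.p.\ $\|A_{G-S}\|\le(1-\varepsilon/3)\sqrt L$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, and call a vertex big if its degree is at least $\delta L$. This has probability $n^{-\delta+o(1)}$. By a first moment bound, w.h.p.\ no connected subgraph of a given bounded size contains two cycles or more than $2/\delta$ big vertices. So each vertex starts at most $C_\delta$ paths of length at most $2$ that end at big vertices.

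The edges between big vertices then have norm at most $C_\delta$. Let $X$ be the adjacency matrix from the big to the small vertices of $G-S$. The row sums of $XX^{\mathsf T}$ are at most $(1-\varepsilon)L+C_\delta$. Finally, w.h.p.\ every subgraph of $G$ has at most $C$ edges per vertex. So the edges between small vertices can be oriented with out-degree at most $C$, and have norm at most $2\sqrt{C\delta L}$. Add the three bounds and take $\delta$ small.
\end{proof}

Let $R$ be the resolvent of a subgraph of $G-S$ at some $\lambda\ge(1-\varepsilon/4)\sqrt L$. Then $\|R\|\le C/\lambda$. If $\omega_k$ counts the closed walks of length $k$ at $x$ in this subgraph, the spectral theorem gives
\begin{equation}\label{eq:diag}
\lambda R(x,x)=1+\frac{\omega_2}{\lambda^2}+\frac{\omega_3}{\lambda^3}+O\Big(\frac{\omega_4}{\lambda^4}\Big),\qquad\lambda R(x,x)\le1+\frac{C\omega_2}{\lambda^2}.
\end{equation}
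For a path $\pi=(\pi_0,\dots,\pi_k)$ that meets $S$ only at $\pi_k$, put $w(\pi)=\prod_{i<k}R_i(\pi_i,\pi_i)$. Here $R_i$ is the resolvent of $G-S-\{\pi_0,\dots,\pi_{i-1}\}$ at $\rho$. Grouping walks by their loop erasure gives
\begin{equation}\label{eq:paths}
F(x)=\sum_{u\in S}F(u)\sum_{\pi:x\to u}w(\pi)\qquad(x\notin S).
\end{equation}
By Markov's inequality, w.h.p.\ $G$ has at most $n^2(2c)^k$ paths of length $k$, for all $k$. Since $w(\pi)\le(C/\rho)^k$, for $k\le2\ell$ we get
\begin{equation}\label{eq:crude}
\sum_{|\pi|\ge k}w(\pi)\le\rho^{-k+o(\ell)} .
\end{equation}

Now condition on the degrees and pass to the configuration model. W.h.p.\ the degrees satisfy the assumptions of Section \ref{sec:loop}. Put $j_0=\lfloor\ell/50\rfloor$, and reveal the ball $B(u)$ of radius $j_0$ around each $u\in S$, leaving its set $U_u$ of outgoing half-edges unpaired. Let $B$ be the union of the balls. W.h.p.\ it has total degree at most $n^{0.03}$. The balls can be coupled w.h.p.\ with disjoint independent trees, having root degrees $\deg u$ and Poisson$(c)$ offspring below the root. The count in \eqref{eq:first} shows that w.h.p.
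\begin{equation}\label{eq:far}
\begin{gathered}
\text{no path of at most $0.9\ell$ unrevealed edges joins $o$ to $B$,}\\
\text{or joins two unpaired half-edges of $B$.}
\end{gathered}
\end{equation}
Let $\lambda_u$ be the top eigenvalue of $B(u)$, and let $v\in S$ maximize it. Note that $v$ depends only on the revealed edges.

\begin{lemma}\label{lem:hub}
W.h.p.\ $v\in S'$, $|U_v|=(1+o(1))Lc^{j_0}$, and $F(u)\le\rho^{-0.8\ell}F(v)$ for all $u\in S\setminus\{v\}$.
\end{lemma}

\begin{proof}
For $\lambda$ above the norm of $B(u)-u$, let $f_u(\lambda)=\lambda-\sum_{y\sim u}R(y,y)$, where $R$ is the resolvent of $B(u)-u$. Then $f_u(\lambda_u)=0$ and $f_u'\ge1$. Call the ball \emph{good} if $B(u)-u$ satisfies the bound of Lemma \ref{lem:norm} and $\lambda_u\le2\sqrt L$. W.h.p.\ all balls are good. For a good ball, $f'_u\le C$ on $[(1-\varepsilon/4)\sqrt L,\infty)$.

If $\lambda_u$ lies in this range, \eqref{eq:diag} gives
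\[
\lambda_u^2\le\deg u+\frac CL\sum_{y\sim u}\deg y\le\deg u+O(\log L).
\]
So $\lambda_u^2\le\Delta_0-1$ for all $u\in S\setminus S'$. On the other hand $\lambda_v^2\ge\Delta_0$, so $v\in S'$.

The normalized generation sizes of a Poisson Galton--Watson tree have uniformly bounded exponential moments near $0$. So for $u\in S'$ and fixed $\delta>0$, generation $j+1$ of the tree at $u$ has size $(1\pm\delta)Lc^j$, except with probability $e^{-\Omega(L)}$. A union bound over $S'$ gives the size of $U_v$.

Next we separate the eigenvalues within $S'$. Let $u\ne u'$ be in $S'$, and put $j_1=\lfloor j_0/4\rfloor$. Except with probability $e^{-\Omega(L)}$, generation $j_1$ at $u$ has at least $c^{j_1}$ vertices. Their childless children can be added last. The number $N$ of these leaves is Poisson with mean at least $c^{j_1+1}e^{-c}$, and their parents are i.i.d.\ uniform. Condition on an infinite sequence of such parents and on everything else.

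Each added leaf creates an excursion from $u$ of length $2j_1+2$, and so lowers $f_u(\lambda)$ by at least $\lambda^{-2j_1-1}$. Hence two values of $N$ that both give good balls give values of $\lambda_u$ differing by at least
\[
C^{-1}(2\sqrt L)^{-2j_1-1}>2L^{-j_0/2}.
\]
At most one of these values of $N$ puts $\lambda_u$ within $L^{-j_0/2}$ of $\lambda_{u'}$, and it has probability $O(c^{-j_1/2})$. A union bound over pairs in $S'$ now shows that w.h.p.
\begin{equation}\label{eq:gap}
\rho-\lambda_u\ge\lambda_v-\lambda_u\ge L^{-j_0/2}=\rho^{-j_0+o(\ell)}\qquad(u\in S\setminus\{v\}).
\end{equation}

Finally, substitute \eqref{eq:paths} into $\rho F(u)=\sum_{y\sim u}F(y)$. The excursions from $u$ inside $B(u)$ account for $\rho-f_u(\rho)$. An excursion that leaves $B(u)$ splits into two walks between $u$ and a vertex at distance more than $j_0$. By \eqref{eq:crude} these excursions weigh at most $\rho^{-2j_0+o(\ell)}$. By \eqref{eq:far}, walks to other points of $S$ weigh at most $\rho^{-0.9\ell+o(\ell)}$. Thus
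\[
(\rho-\lambda_u)F(u)\le f_u(\rho)F(u)\le\rho^{-2j_0+o(\ell)}F(u)+\rho^{-0.9\ell+o(\ell)}\max_SF .
\]
With \eqref{eq:gap}, this gives $F(u)\le\rho^{-0.8\ell}\max_SF$ for every $u\ne v$.
\end{proof}

In particular $F(v)>0$. The component of $v$ has more than $n^{0.01}$ vertices, so it is the giant, and $F$ restricts to its Perron vector.

\begin{lemma}\label{lem:geod}
Let $N(x)$ be the number of geodesics from $x$ to $v$, and let $\Theta=\exp((c+1)\ell/\rho^2)$. For a uniform vertex $o$ of the giant, in probability,
\[
F(o)=(1+o(1))\,\Theta\,F(v)\,N(o)\,\rho^{-d(o,v)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:crude}, \eqref{eq:far} and Lemma \ref{lem:hub}, the terms $u\ne v$ in \eqref{eq:paths} contribute at most $\rho^{-1.6\ell}F(v)$.

To avoid conditioning on the choice of $v$, we treat all paths from $o$ to $S'$ together, working in $G(n,c/n)$. By \eqref{eq:hubs}, the expected number of such paths of length $k$ is at most $c^{k-\ell}e^{O(\log^3L)}$. Given a path $\pi$ and the edges at $\pi_k$, the other edges are independent. Let $\deg'$ denote the degree in $G-\pi_k$, and put $J=\log^4L$.

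W.h.p.\ there are no such paths with $k<\ell-J$. For the long ones, \eqref{eq:diag} gives
\[
w(\pi)\le\rho^{-k}\exp\Big(\frac CL\sum_{i<k}\deg'\pi_i\Big),
\]
and the exponential has conditional mean $e^{O(k/L)}$. Since $\rho^2\ge L/2$, the paths with $k>\ell+J$ contribute at most $\rho^{-\ell}$ times a variable of mean
\[
\sum_{k>\ell+J}e^{O(\log^3L)}\,e^{O(k/L)}\big(c\sqrt{2/L}\big)^{k-\ell}=o(1).
\]

The expected number of paths with $|k-\ell|\le J$ is $e^{O(\log^4L)}$. By Chernoff bounds, each has the following properties in $G-\pi_k$, except with conditional probability $e^{-\log^5L}$. It has no chord, all vertices within distance $1$ of it have degree at most $\log^5L$, and
\[
\Big|\sum_{i<k}(\deg'\pi_i-1)-(c+1)\ell\Big|\le\frac L{\log L}.
\]
So w.h.p.\ all of them have these properties. In \eqref{eq:diag} for $R_i$ we then have $\omega_2=\deg'\pi_i-1$ for $i\ge1$, and $\omega_3,\omega_4\le\log^{20}L$. As $k=O(L\log L)$, it follows that $w(\pi)=(1+o(1))\Theta\rho^{-k}$, uniformly over these paths.

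By \eqref{eq:far}, every path from $o$ to $v$ of length at most $1.5\ell$ is a connection to $U_v$ followed by the tree path in $B(v)$. Let $N_k$ be the number of these paths of length $k$. We have shown that
\[
\frac{F(o)}{F(v)}=(1+o(1))\,\Theta\sum_{k\le\ell+J}N_k\rho^{-k}+o(\rho^{-\ell}).
\]
Given the revealed edges, \eqref{eq:first} and Lemma \ref{lem:hub} bound the mean of $N_k$ by $(1+o(1))Lc^{k-1}/n$. By Lemma \ref{lem:poisson}, $d(o,v)-(\ell-\log_cL)$ is tight for $o$ in the giant. Since $\rho\to\infty$, the terms with $k>d(o,v)$ are negligible. So is the error $o(\rho^{-\ell})$, because $\Theta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
A set of $o(n)$ vertices has a $j$-neighbourhood of size $o(n)$. So Lemma \ref{lem:geod} holds simultaneously on any bounded ball around $o$. For adjacent $x,y$ in this ball,
\[
p_{xy}=(1+o(1))\,\frac{N(y)}{N(x)}\,\rho^{\,d(x,v)-d(y,v)-1}.
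\]
The ratios $N(y)/N(x)$ are tight. So in the limit $p_{xy}=N(y)/N(x)$ if $y$ is closer to $v$ than $x$, and $p_{xy}=0$ otherwise.

Apply Lemma \ref{lem:poisson} with $U=U_v$. We have $\log_c(|U_v|/n)=\log_c(L/n)+o(1)$ modulo $1$, so the limit is $\Pi_\tau$. As in Section \ref{sec:loop}, the geodesics from $x$ correspond to the points minimizing $k+\beta_\xi(x)$. A step from $x$ to $y$ keeps exactly those minimizers whose end lies beyond $y$. This gives the stated walk.

It remains to distinguish the limits. Suppose that $o$ has two neighbours $y,y'$, both with infinite subtrees. Let $k_y$ and $k_{y'}$ be the lowest occupied levels over $\partial T_y$ and $\partial T_{y'}$. Then $p_{oy}=p_{yo}=0$ exactly when $k_y=k_{y'}+1$. Given the tree, this has probability
\[
\phi_{\alpha,\alpha'}(\tau)=\sum_{k\in\mathbb Z}\big(e^{-\alpha c^{k+\tau-1}}-e^{-\alpha c^{k+\tau}}\big)\big(e^{-\alpha'c^{k+\tau-1}}-e^{-\alpha'c^{k+\tau}}\big),
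\]
where $\alpha=\frac{c^2}{c-1}\nu_0(\partial T_y)$ and $\alpha'=\frac c{c-1}\nu_0(\partial T_{y'})$.

The Kesten--Stigum limit has a positive density on $(0,\infty)$ \cite{AN}, so $(\alpha,\alpha')$ has full support. If $\tau$ and $\tau'$ give the same limit, continuity yields $\phi_{\alpha,\alpha'}(\tau)=\phi_{\alpha,\alpha'}(\tau')$ for all $\alpha,\alpha'>0$. Taking $\alpha=\alpha'=c^t$ shows that $\tau-\tau'$ is a period of $\phi_{1,1}$. With $\chi=2\pi/\log c$, we compute
\begin{align*}
\int_0^1\phi_{1,1}(t)e^{2\pi it}\,\dd t&=\frac1{\log c}\int_0^\infty(e^{-s/c}-e^{-s})^2s^{i\chi-1}\,\dd s\\
&=\frac{2\,\Gamma(i\chi)}{\log c}\Big(2^{-i\chi}-(1+1/c)^{-i\chi}\Big).
\end{align*}
This is nonzero, because $2/(1+1/c)$ lies strictly between $1$ and $c$. Hence $\tau-\tau'\in\mathbb Z$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAK} M. Ab\'ert, A. Arras and J. Kim. The Uniform Random Walk on graphs, loop processes and graphings. arXiv preprint, December 2025.

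\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40, 2012.

\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs. arXiv:2106.12519.

\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BHY} R. Bauerschmidt, J. Huang and H.-T. Yau. Local Kesten--McKay law for random regular graphs. \emph{Comm. Math. Phys.} 369, 2019.

\bibitem{BKW} I. Benjamini, G. Kozma and N. Wormald. The mixing time of the giant component of a random graph. \emph{Random Structures Algorithms} 45, 2014.

\bibitem{Bhu} S. Bhupatiraju. \emph{The low-intensity limit of Bernoulli--Voronoi and Poisson--Voronoi measures}. PhD thesis, Indiana University, 2019.

\bibitem{BDLW} Z. Burda, J. Duda, J.-M. Luck and B. Waclaw. Localization of the maximal entropy random walk. \emph{Phys. Rev. Lett.} 102, 2009.

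\bibitem{DCELU} M. D'Achille, N. Curien, N. Enriquez, R. Lyons and M. \"Unel. Ideal Poisson--Voronoi tessellations on hyperbolic spaces. arXiv:2303.16831.

\bibitem{DS} B. Derrida and H. Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51, 1988.

\bibitem{DL} R. Durrett and T. M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64, 1983.

\bibitem{Hayes} T. P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. \emph{Proc. FOCS}, 2006.

\bibitem{HM} E. Hiesmayr and T. McKenzie. The spectral edge of constant degree Erd\H{o}s--R\'enyi graphs. arXiv:2309.11007.

\bibitem{vdH} R. van der Hofstad. \emph{Random Graphs and Complex Networks}, Volumes 1 and 2. Cambridge University Press, 2017 and 2024.

\bibitem{HHV} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem. Distances in random graphs with finite variance degrees. \emph{Random Structures Algorithms} 27, 2005.

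\bibitem{KT} Y. Kabashima and H. Takahashi. First eigenvalue/eigenvector in sparse random symmetric matrices: influences of degree fluctuation. arXiv:1204.5534.

\bibitem{KTW} Y. Kabashima, H. Takahashi and O. Watanabe. Cavity approach to the first eigenvalue problem in a family of symmetric random sparse matrices. arXiv:1001.3935.

\bibitem{KS} M. Krivelevich and B. Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.} 12, 2003.

\bibitem{Loc} \emph{Localization and top eigenvalue detection}. arXiv:2507.07310.

\bibitem{Parry} W. Parry. Intrinsic Markov chains. \emph{Trans. Amer. Math. Soc.} 112, 1964.

\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25, 1997.

\bibitem{SVK} V. A. R. Susca, P. Vivo and R. K\"uhn. Top eigenpair statistics for weighted sparse graphs. arXiv:1903.09852.

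\bibitem{Tak} H. Takahashi. Fat-tailed distribution derived from first eigenvector of symmetric random sparse matrix. arXiv:1212.4381.

\end{thebibliography}
\end{document}
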